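\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}

\begin{document}
\title[Growth of tensor products]
{Growth of tensor products of simple and\\
finite dimensional modules over semi-simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an arbitrary simple module over a complex semi-simple Lie
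algebra and $V$ a faithful finite dimensional module. We prove that the
number of indecomposable summands of $V^{\otimes n}\otimes L$ is
asymptotic to $c\,n^{-a/2}(\dim V)^n$. Here $c>0$ is an explicit Gaussian
integral, and $a$ is the dimension of the Springer fibre attached to the
annihilator of $L$. We also find the growth of the endomorphism algebras,
and the growth of the number of summands when $V^{\otimes n}$ is replaced
by simple modules along a regular ray.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

\subsection{Growth problems}\label{s1.1}

A growth problem asks how many indecomposable summands, or composition
factors, a large tensor product has. The model case is a faithful finite
dimensional module $V$ over a complex semi-simple Lie algebra
$\mathfrak{g}$ with positive roots $\mathbf{R}_+$. The number of summands
of $V^{\otimes n}$ is then asymptotic to
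\begin{equation}\label{eq-biane}
c\,n^{-|\mathbf{R}_+|/2}(\dim V)^n,\qquad c>0.
\end{equation}
This goes back to Biane \cite{Bi}, see also \cite{TZ,PR,CEO}. Recent work
treats the exponential rate for general groups \cite{COT}, positive
characteristic \cite{La,CEOT}, and monoidal categories with infinitely
many indecomposable objects \cite{LTV}.

\subsection{Infinite dimensional generalization}\label{s1.2}

Formula \eqref{eq-biane} concerns $V^{\otimes n}\otimes L$ for the trivial
module $L$. We solve the same problem for every simple
$\mathfrak{g}$-module $L$.

Tensor products $V\otimes L$ have been studied since \cite{Ko,BG}. They
need not be semi-simple, and by \cite{St} they can have infinite length.
They do split into finitely many indecomposable summands, whose structure
is investigated in \cite{CCM,MMM}. For $\mathfrak{sl}_2$ and
$\mathfrak{sl}_3$, the graphs describing how the natural module acts on
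the transitive families of such summands were found in \cite{MZ1,MZ2}.
We know of no earlier analogue of \eqref{eq-biane} for general $L$, even
for simple highest weight or Harish-Chandra modules. We have also not
seen the answer conjectured in print.

\subsection{Content of the paper}\label{s1.3}

The annihilator of $L$ determines a nilpotent orbit $\mathbb{O}$. The
number $a=|\mathbf{R}_+|-\frac12\dim\mathbb{O}$ is the dimension of the
corresponding Springer fibre. Our main result, Theorem~\ref{thm-main},
shows that $V^{\otimes n}\otimes L$ has
\begin{displaymath}
(c+o(1))\,n^{-a/2}(\dim V)^n
\end{displaymath}
indecomposable summands, with an explicit $c>0$. It also shows that, for
a regular dominant integral weight $\nu$, the tensor product of $L$ with
the simple module of highest weight $k\nu$ has
$(c'+o(1))k^{\dim\mathbb{O}/2}$ summands, with $c'>0$. Both statements
extend to modules of finite length. With other constants, they hold for
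the uniform dimension, and for the composition length whenever that is
finite. Theorem~\ref{thm-end} gives the growth of the endomorphism algebras.

The proof combines known tools. The classification of projective functors
\cite{BG} reduces the count to finitely many numbers depending on $L$,
and to certain multiplicities in category $\mathcal{O}$. These
multiplicities are finite differences of the weight multiplicities of
$V^{\otimes n}$. The order of the difference operator is governed by the
Gelfand-Kirillov dimension, and its symbol is a character polynomial in
the sense of Joseph and King \cite{Jo2,Ki}. We then argue as in \cite{Bi},
with this polynomial in place of the product of the positive roots. We do
not determine the growth along singular rays.

\subsection{Structure of the paper}\label{s1.4}

Section~\ref{s2} fixes notation and states the results that we quote.
Section~\ref{s3} contains the reduction to multiplicities.
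Sections~\ref{s4} and~\ref{s5} estimate them for tensor powers and for
large highest weights, respectively. The main theorem, its proof and
examples are in Section~\ref{s6}.

\section{The Lie algebra $\mathfrak{g}$}\label{s2}

\subsection{Setup}\label{s2.1}

Let $\mathfrak{g}=\mathfrak{n}_-\oplus\mathfrak{h}\oplus\mathfrak{n}_+$ be
a complex semi-simple Lie algebra of rank $r>0$, with enveloping algebra
$U$. We write $\mathbf{R}\supset\mathbf{R}_+$ for the roots and positive
roots, $\rho$ for the half-sum of $\mathbf{R}_+$, and $W$ for the Weyl
group. The weight lattice is $\Lambda$ and the root lattice is $\Theta$.
Let $E$ be the real span of $\Lambda$, let
$\mathfrak{h}_{\mathbb{R}}\subset\mathfrak{h}$ be its dual, and let
$\re:\mathfrak{h}^*\to E$ be the real part. Tensor products are over
$\mathbb{C}$.

\subsection{Weights}\label{s2.2}

A weight $\lambda\in\mathfrak{h}^*$ is {\em dominant} if
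$\langle\lambda,\alpha^\vee\rangle\notin\mathbb{Z}_{<0}$ for all
$\alpha\in\mathbf{R}_+$. Fix such a $\lambda$. The roots $\alpha$ with
$\langle\lambda,\alpha^\vee\rangle\in\mathbb{Z}$ form a root system
$\mathbf{R}_\lambda$, with Weyl group $W_\lambda$. We have
$w\lambda-\lambda\in\Theta$ for $w\in W_\lambda$. Put
\begin{gather*}
C=\{x\in E:\langle x,\alpha^\vee\rangle>0\text{ for all }
\alpha\in\mathbf{R}_\lambda\cap\mathbf{R}_+\},\\
X=\{\eta\in\lambda+\Lambda:\re\eta\in\overline{C}\},\qquad
X^{\reg}=\{\eta\in\lambda+\Lambda:\re\eta\in C\}.
\end{gather*}
Thus $X$ is the set of dominant weights in $\lambda+\Lambda$. It meets
each $W_\lambda$-orbit in $\lambda+\Lambda$ exactly once. For $\eta\in X$,
the stabilizer $\Stab(\eta)\subset W$ lies in $W_\lambda$, and it is
trivial if and only if $\eta\in X^{\reg}$.

\subsection{Highest weight modules}\label{s2.3}

For category $\mathcal{O}$ we refer to \cite{Hu}. We denote by
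$\Delta(\mu)$ and $L(\mu)$ the Verma module and the simple module of
highest weight $\mu-\rho$, and by $\chi_\mu$ their central character. The
simple finite dimensional module of highest weight $\nu$ is $V(\nu)$.
If $\eta$ is dominant and $Y\in\mathcal{O}$, then $[Y:L(\eta)]$ is the
coefficient of $[\Delta(\eta)]$ in the class $[Y]$.

By the translation principle, there are integers $k_{w,y}$, where
$w,y\in W_\lambda$, such that
\begin{equation}\label{eq-family}
\sum_{y\in W_\lambda}k_{w,y}[\Delta(y\eta)]=[L_w(\eta)]
\qquad\text{for all }\eta\in X.
\end{equation}
Here $L_w(\eta)=L(w\eta)$ if $w$ is the longest element of $w\Stab(\eta)$,
and $L_w(\eta)=0$ otherwise. Each $L(\mu)$ with $\mu\in\lambda+\Lambda$
equals $L_w(\eta)$ for a unique pair $(w,\eta)$. For fixed $w$, each
non-zero $L_w(\eta)$ is a subquotient of the tensor product of any other
non-zero $L_w(\eta')$ with a finite dimensional module.

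The Kazhdan-Lusztig theorem \cite{BB,BK,So} gives
$k_{w,y}=(-1)^{\ell(y)-\ell(w)}P_{yw_0,ww_0}(1)$, computed in $W_\lambda$.
The polynomials $P_{x,z}$ are invariant under inversion and under
conjugation by $w_0$. Hence
\begin{equation}\label{eq-symmetry}
k_{w,y}=k_{w^{-1},y^{-1}}.
\end{equation}

\subsection{Gelfand-Kirillov dimension}\label{s2.4}

For a simple $\mathfrak{g}$-module $L$, set
\begin{displaymath}
\mathbf{d}(L)=\tfrac12\GK(U/\Ann L).
\end{displaymath}
By \cite{Jo3}, the associated variety of $\Ann L$ is the closure of a
nilpotent orbit, whose dimension is $2\mathbf{d}(L)$. One has
$\mathbf{d}(L)=\GK L$ for simple highest weight modules \cite{Jo1} and for
simple Harish-Chandra modules \cite{Vo}, but not in general \cite{St}.

For $M\neq0$ of finite length, let $\mathbf{d}(M)$ be the maximum of
$\mathbf{d}$ over the composition factors of $M$, and put
\begin{displaymath}
\mathbf{a}(M)=|\mathbf{R}_+|-\mathbf{d}(M).
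\end{displaymath}

\subsection{Projective functors}\label{s2.5}

Let $\mathcal{Z}_\lambda$ be the category of all $\mathfrak{g}$-modules on
which $\ker\chi_\lambda$ acts locally nilpotently. The direct summands of
the functors $V\otimes-$ on $\mathcal{Z}_\lambda$, with $\dim V<\infty$,
are the {\em projective functors} on $\mathcal{Z}_\lambda$. They are exact
and preserve projective objects of $\mathcal{O}$. We use the following
facts from \cite[Theorems~3.3, 3.4, 4.1 and 4.3]{BG}, valid for every
dominant $\lambda$.
\begin{enumerate}[(P1)]
\item A projective functor $\theta$ on $\mathcal{Z}_\lambda$ is determined
up to isomorphism by $\theta\Delta(\lambda)$. It is a finite direct sum of
projective functors, each of which sends $\Delta(\lambda)$ to an
indecomposable module.
\item If $[\theta\Delta(\lambda)]=\sum_\mu c_\mu[\Delta(\mu)]$, then
$[\theta\Delta(x\lambda)]=\sum_\mu c_\mu[\Delta(x\mu)]$ for all $x\in W$.
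\item If $\eta,\eta'\in X$ have the same stabilizer, then some projective
functor $T:\mathcal{Z}_\eta\to\mathcal{Z}_{\eta'}$ is an equivalence and
sends $\Delta(\eta)$ to $\Delta(\eta')$.
\item Every two-sided ideal $I\supset\ker\chi_\lambda$ of $U$ is the
annihilator of $\Delta(\lambda)/I\Delta(\lambda)$.
\end{enumerate}

Let $\theta_{w,\eta}$ be the projective functor on $\mathcal{Z}_\lambda$
which sends $\Delta(\lambda)$ to the projective cover of $L_w(\eta)$, if
there is such a functor. Otherwise put $\theta_{w,\eta}=0$.

By (P2) and \eqref{eq-family}, the equivalence $T$ in (P3) sends
$L_w(\eta)$ to $L_w(\eta')$. It also preserves indecomposable projective
modules. Therefore (P1) gives
\begin{equation}\label{eq-transport}
T\circ\theta_{w,\eta}\cong\theta_{w,\eta'}.
\end{equation}

\section{Tensor products with a module of finite length}\label{s3}

\subsection{Sizes}\label{s3.1}

Let $L,L'$ be simple and $\dim V<\infty$. If $\Hom(V\otimes L,L')\neq0$,
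then $L$ embeds into $V^*\otimes L'$, so $\GK L=\GK L'$. Since
$\End L'=\mathbb{C}$, any $j$ linearly independent maps give a surjection
$V\otimes L\to(L')^{\oplus j}$. Additivity of the Bernstein degree bounds
$j$, see \cite[Kapitel~8]{Ja}.

By adjunction and induction on the length, $\End(V\otimes M)$ is therefore
finite dimensional for every $M$ of finite length. In particular, the
Krull-Schmidt theorem applies to $V\otimes M$. This module is also
noetherian.

By a {\em size} for $M$ we mean one of the following functions
$\mathbf{s}$ on the summands of the modules $V\otimes M$:
\begin{itemize}
\item the number of indecomposable summands;
\item the uniform (Goldie) dimension;
\item the composition length, provided that all $V\otimes M$ have finite
length.
\end{itemize}
A size is finite, additive on direct sums and positive on non-zero
modules. It is preserved by the equivalences in (P3).

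\subsection{Numerators of characters}\label{s3.2}

For $w\in W_\lambda$, consider the non-zero element $z_w=\sum_yk_{w,y}\,y$
of the group algebra. Let $a(w)$ be the least $j$ such that $z_w$ does not
annihilate $S^j(\mathfrak{h}^*)$. By \eqref{eq-symmetry}, the operators
$z_w$ and $z_{w^{-1}}$ are adjoint for a non-degenerate $W$-invariant
form. Hence $a(w)=a(w^{-1})$.

The next statement goes back to \cite{Vo,Jo2}. We include a proof.

\begin{proposition}\label{prop-order}
If $L_w(\eta)\neq0$, then $\GK L_w(\eta)=|\mathbf{R}_+|-a(w)$, and the
function $A=\sum_yk_{w,y}e^{y\eta}$ on $\mathfrak{h}$ vanishes at $0$ to
order exactly $a(w)$.
\end{proposition}

\begin{proof}
Put $Y=L_w(\eta)$ and $d=\GK Y$. Let $h\in\mathfrak{h}_{\mathbb{R}}$ be
positive on $\mathbf{R}_+$. For $t>0$,
\begin{equation}\label{eq-char}
\sum_\xi\dim Y_\xi\,e^{t\xi(h)}
=A(th)\prod_{\alpha\in\mathbf{R}_+}
\big(e^{t\alpha(h)/2}-e^{-t\alpha(h)/2}\big)^{-1}.
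\end{equation}
Filter $Y$ by the sums of the weight spaces with
$(\eta-\rho-\xi)(h)\leq j$. Up to linear rescaling of $j$, this filtration
is squeezed between the standard ones generated by a highest weight
vector. The dimensions of its terms thus grow like $j^d$.

All terms on the left of \eqref{eq-char} have the same argument. So, as
$t\to0$, the modulus of the sum lies between two positive multiples of
$t^{-d}$. This holds for an open set of $h$, and therefore $A$ vanishes to
order exactly $|\mathbf{R}_+|-d$.

By Subsection~\ref{s2.3}, the number $d$ does not depend on $\eta$. The
Taylor term of $A$ of degree $j$ is $z_w(\eta^j)/j!$. Since $X^{\reg}$ is
Zariski dense, the powers $\eta^j$ with $\eta\in X^{\reg}$ span
$S^j(\mathfrak{h}^*)$. Hence $|\mathbf{R}_+|-d=a(w)$.
\end{proof}

We apply this to
\begin{displaymath}
Y_w=L_{w^{-1}}(\lambda),\qquad
A_w=\sum_{y}k_{w^{-1},y}\,e^{y\lambda}.
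\end{displaymath}
If $Y_w\neq0$, let $p_w$ be the lowest Taylor term of $A_w$. It is a
non-zero homogeneous polynomial of degree $a(w)$. It is real on
$\mathfrak{h}_{\mathbb{R}}$, because $e^{-\lambda}A_w$ is an integral
combination of the $e^\beta$ with $\beta\in\Theta$.

\subsection{Reciprocity}\label{s3.3}

\begin{proposition}\label{prop-reciprocity}
For a projective functor $\theta$ on $\mathcal{Z}_\lambda$, for
$w\in W_\lambda$ and for $\eta\in X$, we have
\begin{displaymath}
\dim\Hom(\theta\Delta(\lambda),L_w(\eta))=[\theta Y_w:L(\eta)].
\end{displaymath}
\end{proposition}

\begin{proof}
Write $[\theta\Delta(\lambda)]=\sum_\mu c_\mu[\Delta(\mu)]$. The module
$\theta\Delta(\lambda)$ is projective, so BGG reciprocity gives
$\dim\Hom(\theta\Delta(\lambda),\Delta(\mu))=c_\mu$. By
\eqref{eq-family}, the left hand side equals $\sum_yk_{w,y}c_{y\eta}$.

The right hand side is the coefficient of $[\Delta(\eta)]$ in
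$[\theta Y_w]$. By (P2), it equals $\sum_xk_{w^{-1},x}c_{x^{-1}\eta}$. The
two sums agree by \eqref{eq-symmetry}.
\end{proof}

For $\dim V<\infty$, let $m_V(w,\eta)$ be the coefficient of $e^\eta$ in
$\ch(V)A_w$. For $\eta\in X$, it equals $[V\otimes Y_w:L(\eta)]$ and so is
non-negative. Proposition~\ref{prop-reciprocity} and (P1) give
\begin{equation}\label{eq-decomposition}
V\otimes M\cong\bigoplus_{w\in W_\lambda}\,\bigoplus_{\eta\in X}
(\theta_{w,\eta}M)^{\oplus m_V(w,\eta)}
\qquad\text{for }M\in\mathcal{Z}_\lambda.
\end{equation}
The proposition also shows that
\begin{equation}\label{eq-one}
\theta_{w,\eta}\neq0\quad\text{implies}\quad
[\theta_{w,\eta}Y_w:L(\eta)]=1.
\end{equation}

\subsection{The surviving summands}\label{s3.4}

We need to know which terms of \eqref{eq-decomposition} are non-zero. The
following is a numerical form of the known relation between projective
functors and primitive ideals, cf.\ \cite{Ja,MMM}.

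\begin{proposition}\label{prop-survive}
Let $M\in\mathcal{Z}_\lambda$ be non-zero and of finite length.
\begin{enumerate}[$($a$)$]
\item\label{survive-a} If $\theta_{w,\eta}M\neq0$, then $Y_w\neq0$ and
$a(w)\geq\mathbf{a}(M)$.
\item\label{survive-b} There is $w\in W_\lambda$ such that
$a(w)=\mathbf{a}(M)$ and $\theta_{w,\eta}M\neq0$ for all $\eta\in X^{\reg}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By exactness, we may assume that $M$ is simple. Put $I=\Ann M$. This is a
prime ideal containing $\ker\chi_\lambda$.

Let $Y$ be any module with annihilator $I$. Then $Y$ is a quotient of a
direct sum of copies of $U/I$, and $U/I$ embeds into a direct product of
copies of $Y$. A projective functor $\theta$ commutes with these sums and
products, being a summand of some $V\otimes-$. Hence $\theta Y=0$ if and
only if $\theta(U/I)=0$, that is, if and only if $\theta M=0$. By (P4),
this applies to $Q=\Delta(\lambda)/I\Delta(\lambda)$.

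Suppose that $\theta_{w,\eta}M\neq0$. Then $Y_w\neq0$ by \eqref{eq-one}.
The module $\theta_{w,\eta}Q$ is a non-zero quotient of the projective
cover of $L_w(\eta)$, so it surjects onto $L_w(\eta)$. All composition
factors of $Q$ are highest weight modules killed by $I$. Therefore
\begin{displaymath}
|\mathbf{R}_+|-a(w)=\GK L_w(\eta)\leq\GK Q\leq\mathbf{d}(M).
\end{displaymath}
This proves Claim~\eqref{survive-a}.

A product of the annihilators of the composition factors of $Q$ lies in
the prime ideal $I$. So one of these factors has annihilator $I$. It has
the form $Y_w$, and $a(w)=\mathbf{a}(M)$ by Proposition~\ref{prop-order}.

Choose a dominant integral $\nu$ such that $\eta_0=w^{-1}\lambda+\nu$ lies
in $X^{\reg}$. The highest weight of $V(\nu)\otimes Y_w$ is $\eta_0-\rho$,
so $m_{V(\nu)}(w,\eta_0)=1$. By Proposition~\ref{prop-reciprocity} and
(P1), this gives $\theta_{w,\eta_0}\neq0$. Then
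$\theta_{w,\eta_0}Y_w\neq0$ by \eqref{eq-one}, and hence
$\theta_{w,\eta_0}M\neq0$. Claim~\eqref{survive-b} follows from
\eqref{eq-transport}.
\end{proof}

The next two sections estimate the sums
\begin{displaymath}
m_V^{\reg}(w)=\sum_{\eta\in X^{\reg}}m_V(w,\eta),\qquad
m_V^{\sing}(w)=\sum_{\eta\in X\setminus X^{\reg}}m_V(w,\eta).
\end{displaymath}

\section{Multiplicities from tensor powers}\label{s4}

\subsection{Setup}\label{s4.1}

Let $V$ be faithful and finite dimensional. The form
$\operatorname{tr}_V(hh')/\dim V$ is a $W$-invariant scalar product on
$\mathfrak{h}_{\mathbb{R}}$. We use it to identify
$\mathfrak{h}_{\mathbb{R}}$ with $E$, and we put
\begin{displaymath}
\gamma(x)=(2\pi)^{-r/2}e^{-|x|^2/2}.
\end{displaymath}
The differences of the weights of $V$ generate a lattice $\Lambda_V$, of
covolume $v$, say. Every root vector acts non-trivially on $V$, so
$\Theta\subset\Lambda_V$. Fix a weight $\nu_0$ of $V$ and set
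\begin{displaymath}
X_n=X\cap(\lambda+n\nu_0+\Lambda_V).
\end{displaymath}
Then $m_{V^{\otimes n}}(w,\eta)=0$ for $\eta\in X\setminus X_n$.

In this section, fix $w$ with $Y_w\neq0$ and write $a=a(w)$. The Laplacian
multiplies all the functions $e^{y\lambda}$ by the same constant. Hence
the lowest term $p_w$ of $A_w$ is harmonic.

\subsection{A local limit theorem}\label{s4.2}

\begin{proposition}\label{prop-local}
Let $K>0$. As $n\to\infty$, uniformly in $\eta\in X_n$ and with
$x=(\eta-\lambda)/\sqrt{n}$, we have
\begin{displaymath}
\frac{m_{V^{\otimes n}}(w,\eta)}{(\dim V)^n}
=n^{-(r+a)/2}\Big(v\,p_w(x)\gamma(x)+o(1)\,(1+|x|)^{-K}\Big).
\end{displaymath}
\end{proposition}

\begin{proof}
For $\xi\in\mathfrak{h}_{\mathbb{R}}$, put
\begin{displaymath}
\varphi(\xi)=\frac{\operatorname{tr}_Ve^{i\xi}}{\dim V},\qquad
D(\xi)=e^{-i\lambda(\xi)}A_w(i\xi).
\end{displaymath}
Near zero, $\varphi(\xi)=1-|\xi|^2/2+O(|\xi|^3)$ and
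$D(\xi)=p_w(i\xi)+O(|\xi|^{a+1})$. We have $|\varphi|<1$ outside the
lattice $2\pi\Lambda_V^*$.

For $\eta\in X_n$, the function $\varphi^nD\,e^{-i(\eta-\lambda)}$ is
periodic for this lattice, with mean
$m_{V^{\otimes n}}(w,\eta)/(\dim V)^n$. Choose a smooth, compactly
supported $\kappa\geq0$ which equals $1$ near $0$ and whose translates by
$2\pi\Lambda_V^*$ sum to $1$. Computing the mean with $\kappa$ and
rescaling, we obtain
\begin{equation}\label{eq-fourier}
\frac{m_{V^{\otimes n}}(w,\eta)}{(\dim V)^n}
=\frac{v\,n^{-(r+a)/2}}{(2\pi)^r}\int G_n(\xi)e^{-i(x,\xi)}\,d\xi,
\end{equation}
where $G_n(\xi)=n^{a/2}(\kappa D\varphi^n)(\xi/\sqrt{n})$.

Put $G(\xi)=p_w(i\xi)e^{-|\xi|^2/2}$. We claim that
$\partial^\beta G_n\to\partial^\beta G$ in $L^1$ for every multi-index
$\beta$. The entire functions $n^{a/2}(D\varphi^n)(\xi/\sqrt{n})$ converge
to $G$ locally uniformly on $\mathfrak{h}$, so the derivatives converge
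pointwise.

To dominate them, note that $0$ is the only point of $2\pi\Lambda_V^*$ in
the support of $\kappa$. On this support we therefore have
$|\varphi(\xi)|\leq e^{-\varepsilon|\xi|^2}$ for some $\varepsilon>0$. The
first derivatives of $\varphi$ are $O(|\xi|)$, and the higher ones are
bounded. For $n\geq2|\beta|$ and
$\xi/\sqrt{n}\in\operatorname{supp}\kappa$, it follows that
\begin{align*}
\big|\partial^\beta\big(\varphi(\xi/\sqrt{n})^n\big)\big|
&\leq B_\beta(1+|\xi|)^{|\beta|}e^{-\varepsilon|\xi|^2/2},\\
\big|\partial^\beta\big(n^{a/2}D(\xi/\sqrt{n})\big)\big|
&\leq B_\beta(1+|\xi|)^a,
\end{align*}
with $B_\beta$ independent of $n$. The derivatives of
$\kappa(\xi/\sqrt{n})$ are uniformly bounded as well. Dominated
convergence proves the claim.

After integration by parts, the claim shows that replacing $G_n$ by $G$
changes the integral in \eqref{eq-fourier} by $o(1)(1+|x|)^{-K}$. The
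inverse Fourier transform of $G$ is $p_w(-\partial)\gamma$. This equals
$p_w\gamma$ by the Hecke identity, since $p_w$ is homogeneous and harmonic.
\end{proof}

\subsection{Summation over the chamber}\label{s4.3}

\begin{corollary}\label{cor-powers}
The polynomial $p_w$ is non-negative on $C$, and $\int_Cp_w\gamma>0$.
Moreover,
\begin{align*}
m^{\reg}_{V^{\otimes n}}(w)&\sim n^{-a/2}(\dim V)^n\int_Cp_w\gamma,\\
m^{\sing}_{V^{\otimes n}}(w)&=O\big(n^{-(a+1)/2}(\dim V)^n\big).
\end{align*}
\end{corollary}

\begin{proof}
The points $x=(\eta-\lambda)/\sqrt{n}$ with $\eta\in X_n\cap X^{\reg}$ are
the points of a translate of $\Lambda_V/\sqrt{n}$ which lie in
$C-\re(\lambda)/\sqrt{n}$. They approximate every point of $C$. The
multiplicities are non-negative, so Proposition~\ref{prop-local} gives
$p_w\geq0$ on $C$. The integral is positive because $p_w\neq0$.

Now sum the estimate of that proposition, with $K>r$. A cell of
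$\Lambda_V/\sqrt{n}$ has volume $vn^{-r/2}$. Thus the regular weights give
a Riemann sum for $\int_Cp_w\gamma$, with total error $o(1)$. The singular
weights lie on finitely many hyperplanes, where the sum of $(1+|x|)^{-K}$
is $O(n^{(r-1)/2})$.
\end{proof}

\section{Multiplicities from large highest weights}\label{s5}

\subsection{The limit distribution of weights}\label{s5.1}

Fix $w$ with $Y_w\neq0$. Let $\xi_0$ be the highest weight of $Y_w$, and
put $d=\GK Y_w=|\mathbf{R}_+|-a(w)$. For $k\geq1$, consider the measure
\begin{displaymath}
\mu_k=k^{-d}\sum_{\beta\in\Theta}\dim(Y_w)_{\xi_0+\beta}\;\delta_{\beta/k}
\end{displaymath}
on $E$. It is supported on the cone
$\mathtt{K}=-\sum_{\alpha\in\mathbf{R}_+}\mathbb{R}_{\geq0}\alpha$.

\begin{proposition}\label{prop-measure}
The measures $\mu_k$ converge vaguely to a measure $\mu$ on $\mathtt{K}$.
Every neighbourhood of $0$ has positive $\mu$-measure, and every affine
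hyperplane not containing $0$ has $\mu$-measure zero.
\end{proposition}

\begin{proof}
Let $h\in\mathfrak{h}_{\mathbb{R}}$ be positive on $\mathbf{R}_+$. By
\eqref{eq-char},
\begin{displaymath}
\int e^{x(h)}\,d\mu_k(x)\longrightarrow
p_w(h)\prod_{\alpha\in\mathbf{R}_+}\alpha(h)^{-1}.
\end{displaymath}
In particular, the sequence $(\mu_k)$ is vaguely relatively compact. The
same bound for $h/2$ controls the tails of these integrals uniformly in
$k$. Hence every vague limit point has the right hand side as its Laplace
transform. By uniqueness of Laplace transforms, the sequence converges.

The Laplace transform of $\mu$ is non-zero and homogeneous of degree $-d$.
So $\mu\neq0$ and $\mu(tB)=t^d\mu(B)$ for Borel sets $B$ and $t>0$. This
gives the claim about neighbourhoods. If a hyperplane not containing $0$
had positive measure, its dilates would be uncountably many disjoint sets
of positive measure. That is impossible, as $\mu$ is $\sigma$-finite.
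\end{proof}

\subsection{Regular rays}\label{s5.2}

Let $\nu\in\Lambda$ be {\em regular dominant}, that is,
$\langle\nu,\alpha^\vee\rangle>0$ for all $\alpha\in\mathbf{R}_+$.

\begin{proposition}\label{prop-rays}
There is a constant $c_w(\nu)>0$ such that, as $k\to\infty$,
\begin{displaymath}
m^{\reg}_{V(k\nu)}(w)\sim c_w(\nu)k^d,\qquad
m^{\sing}_{V(k\nu)}(w)=o(k^d).
\end{displaymath}
\end{proposition}

\begin{proof}
Consider the signed measure
\begin{displaymath}
\sigma_k=k^{-d}\sum_{\eta\in\lambda+\Lambda}
m_{V(k\nu)}(w,\eta)\,\delta_{\re(\eta)/k}.
\end{displaymath}
The two sums to be estimated are $k^d\sigma_k(C)$ and
$k^d\sigma_k(\partial C)$. All $\sigma_k$ are supported in one ball. Choose
a continuous, compactly supported $f\geq0$ which equals $1$ on this ball.

The Weyl character formula gives
\begin{displaymath}
\ch(V(k\nu))A_w=\ch(Y_w)\sum_{x\in W}\sgn(x)e^{x(k\nu+\rho)}.
\end{displaymath}
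Hence $\sigma_k=\sum_x\sgn(x)\mu_{k,x}$, where $\mu_{k,x}$ is the
translate of $\mu_k$ by $x\nu+\re(\xi_0+x\rho)/k$. The measures
$\mu_{k,x}$ converge vaguely to the translate $\mu^{x}$ of $\mu$ by
$x\nu$. Since $x\nu$ lies on no root hyperplane,
Proposition~\ref{prop-measure} gives $\mu^x(\partial C)=0$. Therefore
\begin{displaymath}
\sigma_k(\partial C)\to0,\qquad
\sigma_k(C)\to c_w(\nu):=\sum_{x\in W}\sgn(x)\int_Cf\,d\mu^x.
\end{displaymath}

It remains to prove positivity. For $x\neq e$, the difference $\nu-x\nu$
is a non-zero sum of positive roots, so $\nu\notin x\nu+\mathtt{K}$. Choose
an open ball $B\subset C$ around $\nu$ whose closure misses all these
cones. For large $k$, only $\mu_{k,e}$ contributes to $\sigma_k(B)$. Since
$\sigma_k\geq0$ on $C$, we get
\begin{displaymath}
c_w(\nu)\geq\liminf_k\mu_{k,e}(B)\geq\mu(B-\nu)>0.\qedhere
\end{displaymath}
\end{proof}

\section{Growth for an arbitrary module of finite length}\label{s6}

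\subsection{Setup}\label{s6.1}

Let $M\neq0$ be a $\mathfrak{g}$-module of finite length, and let
$\mathbf{s}$ be a size for $M$. If $M\in\mathcal{Z}_\lambda$, then
\eqref{eq-transport} shows that $\mathbf{s}(\theta_{w,\eta}M)$ depends only
on $w$ and $\Stab(\eta)$. We write $s_w$ for its value at
$\eta\in X^{\reg}$, and put
\begin{displaymath}
S=\{w\in W_\lambda:Y_w\neq0,\ a(w)=\mathbf{a}(M)\}.
\end{displaymath}

\subsection{Main result}\label{s6.2}

\begin{theorem}\label{thm-main}
Let $M\neq0$ be a $\mathfrak{g}$-module of finite length, and let
$\mathbf{s}$ be a size for $M$.
\begin{enumerate}[$($a$)$]
\item\label{main-a} For every faithful finite dimensional module $V$,
there is $c>0$ such that
\begin{displaymath}
\mathbf{s}(V^{\otimes n}\otimes M)\sim c\,n^{-\mathbf{a}(M)/2}(\dim V)^n
\qquad(n\to\infty).
\end{displaymath}
\item\label{main-b} For every regular dominant $\nu\in\Lambda$, there is
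$c'>0$ such that
\begin{displaymath}
\mathbf{s}(V(k\nu)\otimes M)\sim c'\,k^{\mathbf{d}(M)}\qquad(k\to\infty).
\end{displaymath}
\end{enumerate}
If $M\in\mathcal{Z}_\lambda$, then
\begin{displaymath}
c=\sum_{w\in S}s_w\int_Cp_w\gamma,\qquad c'=\sum_{w\in S}s_w\,c_w(\nu).
\end{displaymath}
\end{theorem}

\subsection{Proof}\label{s6.3}

The module $M$ is a finite direct sum of modules with generalized central
characters, and $\mathbf{d}(M)$ is the maximum of $\mathbf{d}$ over these
summands. Since $\mathbf{s}$ is additive, we may assume that
$M\in\mathcal{Z}_\lambda$ for a dominant $\lambda$.

Let $S'$ be the set of all $w$ with $Y_w\neq0$ and $a(w)\geq\mathbf{a}(M)$.
By Proposition~\ref{prop-survive}\eqref{survive-a}, only the $w\in S'$
contribute to \eqref{eq-decomposition}. The numbers
$\mathbf{s}(\theta_{w,\eta}M)$ take finitely many values, so they are
bounded by some $B$. For every finite dimensional $F$, we obtain
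\begin{equation}\label{eq-count}
0\leq\mathbf{s}(F\otimes M)-\sum_{w\in S'}s_w\,m^{\reg}_F(w)
\leq B\sum_{w\in S'}m^{\sing}_F(w).
\end{equation}

Take $F=V^{\otimes n}$ and divide by $n^{-\mathbf{a}(M)/2}(\dim V)^n$. By
Corollary~\ref{cor-powers}, the right hand side of \eqref{eq-count} tends
to zero, and so do the terms with $w\in S'\setminus S$. The terms with
$w\in S$ give the stated constant $c$.

Next take $F=V(k\nu)$ and divide by $k^{\mathbf{d}(M)}$. The same
reasoning, with Proposition~\ref{prop-rays}, gives the stated constant $c'$.

All the numbers $\int_Cp_w\gamma$ and $c_w(\nu)$ are positive. By
Proposition~\ref{prop-survive}, we have $s_w>0$ for some $w\in S$. Hence
$c>0$ and $c'>0$. \qed

\subsection{Endomorphism algebras}\label{s6.4}

\begin{theorem}\label{thm-end}
Let $L$ be a simple $\mathfrak{g}$-module, $\mathbb{O}$ the nilpotent orbit
of $\Ann L$, and $V$ a faithful finite dimensional module. There is
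$c''>0$ such that
\begin{displaymath}
\dim\End(V^{\otimes n}\otimes L)\sim
c''\,n^{-(\dim\mathfrak{g}-\dim\mathbb{O})/2}(\dim V)^{2n}.
\end{displaymath}
\end{theorem}

\begin{proof}
Let $L\in\mathcal{Z}_\lambda$ and $a=\mathbf{a}(L)$, so that
$\dim\mathfrak{g}-\dim\mathbb{O}=r+2a$.

Different elements of $X$ may have the same central character. For
$\mathfrak{sl}_3$, this is worked out in \cite[Subsection~6.2]{MZ2}. To
account for it, put
\begin{displaymath}
\Omega=\{u\in W:u\lambda-\lambda\in\Lambda,\ uC=C\}.
\end{displaymath}
This group acts on $X$. Suppose that $\eta'=x\eta$ with $\eta,\eta'\in X$
and $x\in W$. Then $x$ preserves $\lambda+\Lambda$, and hence
$\mathbf{R}_\lambda$. So $x=yu$ with $y\in W_\lambda$ and $u\in\Omega$, and
therefore $\eta'=u\eta$. If $\eta\in X^{\reg}$, then $u$ is unique.

By \eqref{eq-decomposition}, the dimension in question is
\begin{displaymath}
\sum_{\eta\in X}\;\sum_{\eta'\in\Omega\eta}\;\sum_{w,w'}
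m_{V^{\otimes n}}(w,\eta)\,m_{V^{\otimes n}}(w',\eta')\,
\dim\Hom(\theta_{w,\eta}L,\theta_{w',\eta'}L).
\end{displaymath}
Let $T:\mathcal{Z}_\eta\to\mathcal{Z}_\zeta$ be an equivalence as in (P3).
By (P2), it sends $L_{w'}(u\eta)$ to $L_{w'}(u\zeta)$ for $u\in\Omega$. As
in \eqref{eq-transport}, we get
$T\circ\theta_{w',u\eta}\cong\theta_{w',u\zeta}$. Thus
$\dim\Hom(\theta_{w,\eta}L,\theta_{w',u\eta}L)$ depends only on $w,w',u$
and $\Stab(\eta)$. Denote its value at regular $\eta$ by $h(w,w',u)$.

The group $W$ acts trivially on $\Lambda/\Theta$. So, for $\eta\in X_n$,
we have $u\eta\in X_n$ exactly when $u$ lies in
$\Omega_V=\{u\in\Omega:u\lambda-\lambda\in\Lambda_V\}$.

Now insert Proposition~\ref{prop-local} and divide by
$n^{-r/2-a}(\dim V)^{2n}$. As in Corollary~\ref{cor-powers}, the singular
weights contribute $o(1)$. By Proposition~\ref{prop-survive}, so do the
terms in which $w$ or $w'$ lies outside $S$. The remaining Riemann sums
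converge to
\begin{displaymath}
c''=v\sum_{u\in\Omega_V}\sum_{w,w'\in S}h(w,w',u)
\int_Cp_w(x)\,p_{w'}(ux)\,\gamma(x)^2\,dx.
\end{displaymath}
Every term is non-negative. The term with $u=e$ and $w'=w$ is positive for
$w$ as in Proposition~\ref{prop-survive}\eqref{survive-b}.
\end{proof}

\subsection{Special cases}\label{s6.5}

Tensoring with finite dimensional modules preserves finite length in
category $\mathcal{O}$ and for Harish-Chandra modules. In both settings,
$\mathbf{d}=\GK$. Theorem~\ref{thm-main} thus has the following consequence.

\begin{corollary}\label{cor-hc}
Let $M\neq0$ be an object of $\mathcal{O}$, or a Harish-Chandra module of
finite length for a connected real semi-simple group with finite centre.
Let $V$ and $\nu$ be as in Theorem~\ref{thm-main}. Then the composition
lengths of $V^{\otimes n}\otimes M$ and $V(k\nu)\otimes M$ are asymptotic
to positive multiples of
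\begin{displaymath}
n^{(\GK M-|\mathbf{R}_+|)/2}(\dim V)^n\qquad\text{and}\qquad k^{\GK M},
\end{displaymath}
respectively.
\end{corollary}

\begin{remark}
{\em
For the trivial module, $\lambda=\rho$, $S=\{e\}$ and
$p_e=\prod_{\alpha\in\mathbf{R}_+}\alpha$, so we recover
\eqref{eq-biane}. For $\mathfrak{sl}_2$ and $V=\mathbb{C}^2$, the formulas
give $c=\sqrt{2/\pi}$ and $c''=1/\sqrt{\pi}$. These are the constants for
the central binomial coefficients and the Catalan numbers.
}
\end{remark}

\begin{remark}
{\em
Let $\mathfrak{g}=\mathfrak{sl}_3$ and $V=\mathbb{C}^3$. Let $L$ be the
simple module of highest weight $t\omega_2$, with $t\notin\mathbb{Z}$. Then
$\mathbf{R}_\lambda=\{\pm\alpha_1\}$, $S=\{e\}$, $s_e=1$ and
$p_e=\alpha_1$. Since $|\alpha_1|^2=6$, the module $V^{\otimes n}\otimes L$
has asymptotically $3^n\sqrt{3/(\pi n)}$ summands. This agrees with
\cite{MZ2}: by the graph given there for this module, the summands are
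counted by walks of length $n$ on $\mathbb{Z}_{\geq0}$ which start at $0$
and have steps $-1,0,1$.
}
\end{remark}

\end{document}
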